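\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Optimal rates and a Brownian counterterm for the L\'evy area of fractional Brownian motion with Hurst index $H\le 1/4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
Let $B(\eta)$ be a smooth approximation of a $d$-dimensional fractional Brownian motion $B$ with Hurst index $\alpha\in(0,1/4]$. Its rescaled L\'evy area is known to converge in law to a Brownian motion independent of $B$. We find the exact order of the error in the Wasserstein distances of the uniform norm. We also show that the unscaled area converges once a suitable multiple of a Brownian motion is subtracted, and we characterize the possible limits. Finally we obtain the optimal rate for the rescaled rough path, and for the differential equations that it drives. The proofs rest on a transport inequality in which the Stein kernel may be replaced by any matrix with the same symmetric part.
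\end{quote}

\section{Introduction}

Let $B=(B^1,\dots,B^d)$, $d\ge2$, be a two-sided fractional Brownian motion (fBm) with Hurst index $\alpha$. Its components are independent centered Gaussian processes with $B_0=0$ and $\E(B^i_{s,t})^2=|t-s|^{2\alpha}$, where $x_{s,t}=(\delta x)_{s,t}:=x_t-x_s$. Given a smooth approximation $X=B(\eta)$ of $B$ at scale $\eta$, the L\'evy areas
\[
\cA^{ij}_{s,t}(\eta)=\int_s^t X^i_{s,u}\,dX^j_u,\qquad 1\le i<j\le d,\quad 0\le s\le t\le1,
\]
satisfy the multiplicative property
\begin{equation}\label{chen}
\cA^{ij}_{s,t}=\cA^{ij}_{s,u}+\cA^{ij}_{u,t}+X^i_{s,u}X^j_{u,t}.
\end{equation}
As $\eta\to0$ they converge if $\alpha>1/4$ and diverge if $\alpha\le1/4$; see \cite{CQ} for piecewise linear approximations. For $d=2$ and an analytic approximation, Unterberger described the divergence as follows.

\medskip
{\bf Theorem A \cite{U}.} {\it For $\alpha<1/4$, the pair $(B(\eta),\eta^{\frac12-2\alpha}\cA(\eta))$ converges in law to $(B,c\,\delta W)$, where $c>0$ and $W$ is a Brownian motion independent of $B$.}
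\medskip

A related result for $\alpha=1/4$ is due to Nourdin \cite{N}. Hairer \cite{H} treated mollifications for all $d$ and all $\alpha\le1/4$. He showed that differential equations driven by a small multiple of $B(\eta)$ converge in law to a diffusion driven by Lie brackets. Theorem A and Hairer's theorem give no rate. General bounds for Gaussian approximation in path space are available \cite{BC}, but they do not aim at optimal rates.

It is also asked in \cite{U} whether $\cA(\eta)$ is the sum of a divergent Brownian counterterm and a finite part. The Brownian motion of Theorem A cannot serve, and the existence of some related counterterm is conjectured there. Finite areas over $B$ can be built by other means \cite{LV,U2,NT,Xu}. The counterterms of \cite{U2} lie in the second Wiener chaos and are not Brownian, and no square-integrable lift of $B$ is local \cite{CF}.

We determine the rates in both limit theorems and show that an exactly Brownian counterterm exists.

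\medskip
From now on $0<\alpha\le1/4$. Let $\chi$ be continuous on $\R$ and $C^2$ away from $0$, with $\chi(0)=1$, $\chi(-\xi)=\overline{\chi(\xi)}$ and
\[
|\chi(\xi)|\le C(1+|\xi|)^{-2},\qquad |\chi'(\xi)|+|\xi\chi''(\xi)|\le C(1+|\xi|)^{-3}.
\]
We define $B(\eta)$ by applying the Fourier multiplier $\chi(\eta\xi)$ to $B'$, with $B_0(\eta)=0$. This covers convolution with any Schwartz mollifier, and the analytic approximation of \cite{U}, for which $\chi(\xi)=e^{-|\xi|/2}$. The spectral density of $B'$ is $c_\alpha|\xi|^{1-2\alpha}$, with $c_\alpha=\Gamma(2\alpha+1)\sin(\pi\alpha)/2\pi$. Put\footnote{For the analytic approximation, $\sigma_\eta^2\eta^{1-4\alpha}$ plays the role of the constant $C_{irr,1}$ of \cite{U}. Our value is $\alpha(1-2\alpha)/\cos\pi\alpha$ times the one printed there. We use none of the computations of \cite{U}.}
\[
\sigma_\eta^2=\begin{cases}2\pi c_\alpha^2\,\eta^{4\alpha-1}\int_\R|\xi|^{-4\alpha}|\chi(\xi)|^4d\xi,&\alpha<1/4,\\[2pt] \frac18\log(1/\eta),&\alpha=1/4,\end{cases}
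\qquad \varepsilon_\eta=\eta^\alpha\sqrt{\log(1/\eta)}+\sigma_\eta^{-1}.
\]
For a function of two times, or the increments of a path, let
\[
|f|_\beta=\sup_{0\le s<t\le1}|f_{s,t}|/(t-s)^\beta .
\]
Thus $|\cdot|_0$ is the uniform norm. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, where $1\le p<\infty$ is arbitrary. Brownian motions $W=(W^{ij})_{i<j}$ are standard, and may be defined on an enlarged probability space.

\medskip
{\bf Theorem B (optimal rate in Theorem A).} {\it As $\eta\to0$,
\[
\inf\Big\|\,|B(\eta)-\hat B|_0+|\sigma_\eta^{-1}\cA(\eta)-\delta W|_0\Big\|_p\asymp\varepsilon_\eta,
\]
where the infimum is over all couplings of $B$ with a pair $(\hat B,W)$ made of an fBm and an independent Brownian motion.}
\medskip

The rate is therefore $\eta^\alpha\sqrt{\log(1/\eta)}$ for $\alpha\le1/6$, $\eta^{\frac12-2\alpha}$ for $1/6<\alpha<1/4$, and $(\log(1/\eta))^{-1/2}$ for $\alpha=1/4$.

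By a {\em L\'evy area over $B$} we mean a continuous family $(R^{ij}_{s,t})_{i<j}$, measurable with respect to $B$, that satisfies \eqref{chen} with $B$ in place of $X$. One example is the dyadic area $R(B)$ of Lyons and Victoir \cite{LV}. It vanishes on $[0,1]$ and takes equal values on the two halves of every dyadic interval (Lemma \ref{LV}).

\medskip
{\bf Theorem C (Brownian counterterm).} {\it
\begin{enumerate}
\item There are Brownian motions $W^\eta$ such that $\Delta^\eta=\cA(\eta)-\sigma_\eta\,\delta W^\eta-R(B)$ satisfies
\[
\big\||\Delta^\eta|_0\big\|_p\le C_p\,\varepsilon_\eta,\qquad \big\||\Delta^\eta|_\beta\big\|_p\to0\quad\hbox{for all }\beta<2\alpha .
\]
For every choice of Brownian motions, $\E|\Delta^\eta|_0\ge c\,\varepsilon_\eta$ when $\eta$ is small.
\item Let $0\le\beta<\beta'<2\alpha$, and let $R$ be a L\'evy area over $B$ with $\||R|_{\beta'}\|_p<\infty$. There are Brownian motions $W^\eta$ with $\||\cA(\eta)-\sigma_\eta\delta W^\eta-R|_\beta\|_p\to0$ if and only if $R$ is centered.
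\end{enumerate}}

The counterterm has to depend on $\eta$. Otherwise it would be a function of $B$, and also independent of $B$ by Theorem B.

The area swept out from time $0$, taken alone, converges at a different rate.

\medskip
{\bf Theorem D.} {\it Let $\alpha<1/4$ and fix $i<j$. With the infimum over all couplings with a real Brownian motion $W$,
\[
\inf\Big\|\sup_{t\le1}|\sigma_\eta^{-1}\cA^{ij}_{0,t}(\eta)-W_t|\Big\|_p\asymp\eta^{\frac{1-4\alpha}{2-4\alpha}}\sqrt{\log(1/\eta)} .
\]}

We turn to iterated integrals of all orders. Put $\lambda=\sigma_\eta^{-1/2}$, so that $\lambda\asymp\eta^{\frac14-\alpha}$ if $\alpha<1/4$. Let $S=(S^k)_{k\ge0}$ be the signature of $\lambda B(\eta)$ in the tensor algebra over $\R^d$. Let $\bW=(\bW^k)_{k\ge0}$ solve the Stratonovich equation
\[
d\bW_{s,t}=\bW_{s,t}\otimes\sum_{i<j}[e_i,e_j]\circ dW^{\eta,ij}_t,\qquad \bW_{s,s}=1,
\]
with the Brownian motions constructed for Theorem C.1.

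\medskip
{\bf Theorem E (optimal rate in Hairer's theorem).} {\it For $0<\gamma<\alpha$ and $k\ge1$,
\begin{equation}\label{E}
\|S^k_{s,t}-\bW^k_{s,t}\|_p\le C\lambda\,(t-s)^{\gamma+\frac{k-1}4}.
\end{equation}
Let $V_1,\dots,V_d$ be $C_b^\infty$ vector fields, and let $x^\eta$ and $x$ solve
\[
dx^\eta=\lambda\sum_iV_i(x^\eta)\,dB^i(\eta),\qquad dx=\sum_{i<j}[V_i,V_j](x)\circ dW^{\eta,ij}
\]
from the same point. Then the variables $\lambda^{-1}\sup_{t\le1}|x^\eta_t-x_t|$ are tight as $\eta\to0$.}
\medskip

The order $\lambda$ cannot be improved by any coupling: for $V_i=e_i$ one has $x^\eta-x=\lambda B(\eta)$. The proof does not use the results of \cite{H}.

\medskip
Section 2 constructs the basic coupling. Working with dyadic coefficients goes back to Koml\'os, Major and Tusn\'ady \cite{KMT}, and Chatterjee \cite{C} obtained strong embeddings from Stein kernels. Our Lemma \ref{transport} adapts the argument by which Ledoux, Nourdin and Peccati \cite{LNP}, building on \cite{OV}, bound a Wasserstein distance by a Stein kernel. What we add is that the error due to a pair of coordinates may be charged to either one of them. Section 3 proves Theorems B, C and D, and Section 4 proves Theorem E. Routine facts on $B(\eta)$ and $R(B)$ are collected in the Appendix.

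\medskip
We write $X=B(\eta)$, $\sigma=\sigma_\eta$ and $\Lambda=\log(1/\eta)$, and take $\eta$ small. Constants in $\lesssim$ may depend on $\alpha,d,\chi$ and the exponents involved, but not on $\eta$. Note that
\[
\sigma^{-1}\lesssim\eta^{\frac12-2\alpha},\qquad \sigma\lesssim\Lambda^{1/2}\eta^{2\alpha-\frac12}.
\]
We use Gaussian integration by parts and two more facts \cite{NP}. A variable $\xi$ in the sum of the Wiener chaoses of order at most $m$ satisfies $\|\xi\|_q\le q^{m/2}\|\xi\|_2$ for $q\ge2$. Its Malliavin derivative satisfies $\Var\xi\le\E\|D\xi\|^2\le m\Var\xi$. The first fact shows that, for $M$ variables of order at most $3$,
\begin{equation}\label{max}
\big\|\max_a|\xi_a|\big\|_p\lesssim(1+\log M)^{3/2}\max_a\|\xi_a\|_2 .
\end{equation}

\section{Coupling the L\'evy area with a Brownian motion}

Subsection 2.1 contains the transport lemma and Subsection 2.2 the main covariance estimate. They are combined in Subsection 2.3.

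\subsection{A transport lemma}

Let $F$ be a square-integrable random vector in $\R^M$. We call a square-integrable random matrix $T$ a {\em Stein kernel} for $F$ if
\[
\E[F_a\varphi(F)]=\sum_b\E[T_{ab}\,\partial_b\varphi(F)]\qquad\hbox{for all $a$ and all }\varphi\in C_c^\infty(\R^M).
\]

\begin{Lemma}\label{transport}
Let $N$ be any square-integrable random matrix such that $N+N^{\sf t}=T+T^{\sf t}-2\,{\rm Id}$. Let $Z$ be a standard Gaussian vector independent of $(F,T,N)$. Then $F$ can be coupled with a standard Gaussian vector $Z'$ so that
\[
\E\,\Phi(F-Z')\le\E\,\Phi(NZ)\qquad\hbox{for every convex }\Phi\ge0 .
\]
\end{Lemma}

{\bf Proof.} Put $F_\theta=F\cos\theta+Z\sin\theta$ for $0\le\theta\le\pi/2$. Integrate by parts in $F$ and in $Z$, use the symmetry of the Hessian, and integrate by parts in $Z$ again:
\begin{align*}
\frac{d}{d\theta}\E\varphi(F_\theta)&=-\sin\theta\cos\theta\sum_{a,b}\E[(T_{ab}-\one_{a=b})\partial_{ab}\varphi(F_\theta)]\\
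&=-\sin\theta\cos\theta\sum_{a,b}\E[N_{ab}\,\partial_{ab}\varphi(F_\theta)]
=-\cos\theta\;\E[NZ\cdot\nabla\varphi(F_\theta)].
\end{align*}
Hence the laws $\mu_\theta$ of $F_\theta$ solve the continuity equation with velocity
\[
u_\theta(x)=-\cos\theta\;\E[NZ\mid F_\theta=x].
\]
They are narrowly continuous, and $\iint|u_\theta|^2d\mu_\theta\,d\theta<\infty$. Under these conditions the superposition principle \cite[Theorem 8.2.1]{AGS} gives a random absolutely continuous curve $\Gamma$ with $\Gamma_\theta\sim\mu_\theta$ and $\dot\Gamma_\theta=u_\theta(\Gamma_\theta)$. Since $\int_0^{\pi/2}\cos\theta\,d\theta=1$, Jensen's inequality applied twice yields $\E\Phi(\Gamma_0-\Gamma_{\pi/2})\le\E\Phi(NZ)$. Draw $Z'$ from the conditional law of $\Gamma_{\pi/2}$ given $\Gamma_0=F$. \eop

\subsection{Preliminary computations}

Let $r(x)=\E[\dot X^i_0\dot X^i_x]$ and $v(x)=\E(X^i_x)^2$, so that $v''=2r$. By Lemma \ref{kernel},
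\begin{equation}\label{rv}
|r(x)|\lesssim(\eta+|x|)^{2\alpha-2},\qquad |v'(x)|\lesssim|x|(\eta+|x|)^{2\alpha-2},\qquad v(x)\lesssim x^2(\eta+|x|)^{2\alpha-2}.
\end{equation}
The integrals $\int f\,dX^i$ form an isonormal process over the Hilbert space $\cH$ with inner product $\langle f,g\rangle=\iint r(u-w)f(u)g(w)\,du\,dw$. For an interval $I=[s,t]$, put
\[
k_I(u)=\int_Ir(u-w)\,dw=\tfrac12\big(v'(u-s)-v'(u-t)\big).
\]
Use the bound on $v'$ near $I$ and the bound on $r$ away from $I$. This gives, for all intervals $I$ and $K$,
\begin{equation}\label{k}
\int_\R|k_I|\lesssim|I|^{2\alpha},\qquad\int_K|k_I|\lesssim|K|^{2\alpha}.
\end{equation}
For $f$ supported in $K$, expanding the square shows that
\begin{equation}\label{form}
\langle f,f\rangle=-\frac12\iint_{K^2}r(u-w)(f(u)-f(w))^2\,du\,dw+\int_Kf^2k_K .
\end{equation}
For $|I|\le|K|$, set $\omega(I,K)=(1+{\rm dist}(I,K)/|K|)^{2\alpha-2}$. Also set
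\[
e(\ell)=(1+\log(1/\ell))\,\ell^{4\alpha}+\Lambda\,\eta^{4\alpha-\frac12}\ell^{1/2}.
\]

\begin{Lemma}\label{cov}
Let $I,K\subset[0,1]$ be dyadic intervals of lengths $\ell,L$, with $\eta/2\le\ell\le L$. Let $c\in I$, $c'\in K$, $Y=X^i$ and $\tilde Y=X^j$. Then
\[
\big\|\langle\one_IY_{c,\cdot},\one_K\tilde Y_{c',\cdot}\rangle-\one_{i=j}\,\sigma^2|I\cap K|\big\|_2\lesssim\omega(I,K)\,(L/\ell)^\alpha\,e(\ell).
\]
\end{Lemma}

{\bf Proof.} Suppose first that ${\rm dist}(I,K)\ge L$. By \eqref{rv}, the left side is at most a constant times
\[
(\ell L)^{1+\alpha}{\rm dist}(I,K)^{2\alpha-2}\lesssim\omega(I,K)\,\ell^{3\alpha}L^\alpha .
\]

Otherwise write $\tilde Y_{c',w}=\tilde Y_{c',u}+\tilde Y_{u,w}$. The inner product becomes
\[
\int_IY_{c,u}\tilde Y_{c',u}\,k_K(u)\,du+\int_I\!\int_Kr(u-w)\,Y_{c,u}\tilde Y_{u,w}\,dw\,du .
\]
By \eqref{k}, the first term is $O(\ell^{3\alpha}L^\alpha)$ in $L^2$. The part $w\notin I$ of the second term has norm at most $C\ell^\alpha\int_I\int_{I^c}|u-w|^{3\alpha-2}\lesssim\ell^{4\alpha}$. The part $w\in I$ occurs only if $I\subset K$. After symmetrization in $(u,w)$ it equals
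\[
Q=-\frac12\iint_{I^2}r(u-w)\,Y_{u,w}\tilde Y_{u,w}\,du\,dw .
\]
If $i\ne j$, then $\E Q=0$. If $i=j$, then \eqref{rv} and \eqref{sigma} give
\[
\E Q=-\frac12\int_{-\ell}^\ell(\ell-|x|)\,r(x)v(x)\,dx=\sigma^2\ell+O\big((1+\log(1/\ell))\ell^{4\alpha}\big).
\]

To bound the variance, write $Q=-\int_0^\ell r(x)J_x\,dx$, where $J_x$ is the integral of $Y_{u,u+x}\tilde Y_{u,u+x}$ over those $u$ with $[u,u+x]\subset I$. Let $\rho_x(z)=\E[Y_{0,x}Y_{z,z+x}]$. Then $|\rho_x(z)|\lesssim(\eta+x)^{2\alpha}$ for all $z$, and $|\rho_x(z)|\lesssim x^2|z|^{2\alpha-2}$ for $|z|\ge2(\eta+x)$. Wick's formula gives
\[
\Var J_x\le2\ell\int_\R\rho_x^2\lesssim\ell(\eta+x)^{4\alpha+1}.
\]
Therefore $\|Q-\E Q\|_2\lesssim\ell^{1/2}\int_0^\ell(\eta+x)^{4\alpha-3/2}dx\lesssim e(\ell)$. \eop

\subsection{Haar coefficients of the L\'evy area}

If $I$ is a dyadic interval with halves $I^-$ and $I^+$, put $f[I]=f_{I^-}-f_{I^+}$. We add one index $*$, counted as a second copy of $[0,1]$, with $f[*]=f_{0,1}$. The {\em level} of $I$ is $n=\log_2(1/|I|)$. For a continuous path $f$, the Schauder expansion gives
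\begin{equation}\label{schauder}
|f|_\beta\lesssim\sum_{n\ge0}2^{\beta n}\max_{I\ \rm of\ level\ n}|f[I]|,\qquad0\le\beta<1 .
\end{equation}
A path $W$ starting from $0$ is a Brownian motion exactly when the variables $|I|^{-1/2}W[I]$ are independent standard Gaussians.

By \eqref{chen}, $\cA(\eta)-R(X)=\delta G$ for a continuous path $G$ with $G_0=0$. Moreover $G[I]=\cA[I]$, since $R(X)[I]=0$. For $a=(i,j,I)$ with $i<j$ and $|I|\ge\eta$, put
\[
g_a=\sigma^{-1}|I|^{-1/2}\cA^{ij}[I].
\]
For $K=[s,t]$, let $y^i_K=\one_KX^i_{s,\cdot}$ and $\bar y^i_K=\one_KX^i_{t,\cdot}$. The nonzero components of the Malliavin derivative of $\cA^{ij}_K$ are
\[
D^j\cA^{ij}_K=y^i_K,\qquad D^i\cA^{ij}_K=-\bar y^j_K .
\]
Let $U_a\in\cH^d$ have $j$-th component $D^jg_a$ and all other components zero. Then $g_a=\int U_a^j\,dX^j$, and $U_a$ is independent of $X^j$. Integration by parts in $X^j$ shows that
\[
T_{ab}=\langle U_a,Dg_b\rangle
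\]
is a Stein kernel for $g$.

For $a=(i,j,I)$ and $b=(k,l,K)$, the entry $\sigma^2(|I||K|)^{1/2}T_{ab}$ is a signed sum of the terms
\[
\one_{j=l}\langle y^i_{I^\pm},y^k_{K^\pm}\rangle-\one_{j=k}\langle y^i_{I^\pm},\bar y^l_{K^\pm}\rangle ,
\]
with $[0,1]$ replacing the halves for the index $*$. In the second term $i<j=k<l$, so the two components of $X$ are distinct. Apply Lemma \ref{cov} and the orthogonality of the Haar functions. For $\ell=|I|\le L=|K|$ we get
\begin{equation}\label{T}
\|T_{ab}-\one_{a=b}\|_2+\|T_{ba}-\one_{a=b}\|_2\lesssim\sigma^{-2}\ell^{-1}e(\ell)\,(\ell/L)^{\frac12-\alpha}\,\omega(I,K).
\end{equation}

Order the indices by increasing level. Let $N^0$ be the {\em lower triangular} matrix with $N^0+(N^0)^{\sf t}=T+T^{\sf t}-2\,{\rm Id}$. Row $a$ of $N^0$ involves only intervals $K$ with $|K|\ge|I|$, and the sum of $(\ell/L)^{\frac12-\alpha}\omega(I,K)$ over these $K$ is bounded. Hence, for $a$ of level $n$ and $\ell=2^{-n}$,
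\begin{equation}\label{row}
\sigma\ell^{1/2}\|(N^0Z)_a\|_2\lesssim\sigma^{-1}\ell^{-1/2}e(\ell)\lesssim(1+n)\,\sigma^{-1}\ell^{4\alpha-\frac12}+\Lambda\eta^{2\alpha}.
\end{equation}

\begin{Proposition}\label{main}
There is a Brownian motion $W^\eta$ such that, for all $p$ and all $0\le\beta<2\alpha$,
\[
\big\||G-\sigma W^\eta|_\beta\big\|_p\lesssim\sigma^{-1}+\Lambda^4\eta^{2\alpha-\beta}.
\]
\end{Proposition}

{\bf Proof.} Apply Lemma \ref{transport} to $g$ with $N=N^0$. Set $W^{\eta,ij}[I]=|I|^{1/2}Z'_a$ for $|I|\ge\eta$, and choose the finer coefficients independently.

We use \eqref{schauder}. At a level with $\ell\ge\eta$, take $\Phi(x)=\max|x_a|^p$, the maximum being over that level. By \eqref{max} and \eqref{row}, these levels contribute at most a constant times
\[
\sum_{\ell=2^{-n}\ge\eta}(1+n)^{3/2}\ell^{-\beta}\Big((1+n)\sigma^{-1}\ell^{4\alpha-\frac12}+\Lambda\eta^{2\alpha}\Big)\lesssim\sigma^{-1}+\Lambda^4\eta^{2\alpha-\beta}.
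\]
Indeed the first terms sum to $O(\sigma^{-1})$ if $4\alpha-\frac12>\beta$. Otherwise each is at most $C\Lambda^{5/2}\eta^{2\alpha-\beta}$.

If $\ell<\eta$, then $\|G[I]\|_2\lesssim\ell^2\eta^{2\alpha-2}$ and $\sigma\ell^{1/2}\lesssim\Lambda^{1/2}\eta^{2\alpha}(\ell/\eta)^{1/2}$. Since $\beta<1/2$, these levels contribute $O(\Lambda^2\eta^{2\alpha-\beta})$. \eop

\section{Rates of convergence for the L\'evy area}

For the lower bounds we use the following statistic. Given a dyadic $h\le1/8$, let $m_h(f)$ be the maximum of $|f_{s,t}|$ over the dyadic intervals $[s,t]\subset[\frac12,1]$ of length $h$. Lemma \ref{gauss} shows that
\begin{equation}\label{mh}
\E\,m_h(B^j)\gtrsim h^\alpha\sqrt{\log(1/h)},\qquad\E\,m_h(X^j)\lesssim h\,\eta^{\alpha-1}\sqrt{\log(1/h)} .
\end{equation}
It also shows that $\E\min_{[1/2,1]}|B^i|$ and $\E\min_{[1/2,1]}|X^i|$ are bounded below by a positive constant.

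\medskip
{\bf Proof of Theorem C.}

{\em Upper bounds.} We have $\Delta^\eta=\delta(G-\sigma W^\eta)+R(X)-R(B)$. The first term is controlled by Proposition \ref{main}. By Lemma \ref{LV} and bilinearity,
\begin{align*}
|R(X)-R(B)|_0&\lesssim|X-B|_0\,(|X|_{\alpha/2}+|B|_{\alpha/2}),\\
|R(X)-R(B)|_\beta&\lesssim|X-B|_{\beta/2}\,(|X|_{\beta/2}+|B|_{\beta/2})\qquad(0<\beta<2\alpha).
\end{align*}
Lemma \ref{gauss} now gives the first two assertions.

\smallskip
{\em Lower bound.} Let $W$ be any Brownian motion, and let $\Delta$ be the $(1,2)$ component of the error. By \eqref{chen},
\[
\Delta_{0,t}-\Delta_{0,s}-\Delta_{s,t}=X^1_sX^2_{s,t}-B^1_sB^2_{s,t}.
\]
Thus $3|\Delta|_0\ge m_h(B^2)\min_{[1/2,1]}|B^1|-m_h(X^2)\,|X^1|_0$. Take $h\asymp\theta\eta$ with $\theta$ a small constant. Since $\theta^\alpha\gg\theta$, independence of the components and \eqref{mh} give $\E|\Delta|_0\gtrsim\eta^\alpha\sqrt\Lambda$. This suffices if $\alpha\le1/6$.

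Now let $\alpha>1/6$. Take $a=(1,2,I)$ and $b=(1,2,K)$, with $I=[0,\frac14]$ and $K=[\frac12,\frac34]$. Given $X^1$, the variables $F^\pm=(g_a\pm g_b)/\sqrt2$ are centered Gaussian with variances $V^\pm=\frac12(T_{aa}+T_{bb})\pm T_{ab}$. By \eqref{T}, $\|V^\pm-1\|_2\lesssim\sigma^{-2}$. Hence
\[
\E\cos F^+-\E\cos F^-=\E e^{-V^+/2}-\E e^{-V^-/2}=-e^{-1/2}\,\E[g_ag_b]+O(\sigma^{-4}).
\]
The corresponding combinations of the coefficients of $W$ are both standard Gaussian, and $R(B)[I]=R(B)[K]=0$. So the left side is $O(\sigma^{-1}\E|\Delta|_0)$.

It remains to show that $\sigma^2\E[g_ag_b]$ has a nonzero limit. Let $r_0(x)=\alpha(2\alpha-1)|x|^{2\alpha-2}$. By Lemma \ref{kernel}, for $x>1/8$ the covariance of $\cA^{12}_{0,1/8}$ and $\cA^{12}_{x,x+1/8}$ tends to
\[
\kappa(x)=\int_{0<u'<u<1/8}\int_{0<w'<w<1/8}r_0(x+w-u)\,r_0(x+w'-u').
\]
As a function of $x$, the integrand is a product of two positive, decreasing, strictly convex functions. So $\kappa$ is strictly convex, and
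\[
\sigma^2\E[g_ag_b]\to4\big(2\kappa(\tfrac12)-\kappa(\tfrac38)-\kappa(\tfrac58)\big)<0.
\]
Therefore $\E|\Delta|_0\gtrsim\sigma^{-1}$.

\smallskip
{\em Part 2.} The condition is necessary because $\cA(\eta)$ and $W^\eta$ are centered. Conversely, let $R$ be centered. Since $R(B)$ is centered too, $R-R(B)=\delta f$ for a centered path $f$ with $\||f|_{\beta'}\|_p<\infty$.

The dyadic piecewise linear interpolations of $f$ converge to $f$ in the norm $\||\cdot|_\beta\|_p$. Each of their coefficients is an $L^p$ limit of centered polynomials in finitely many variables $\xi_m=\int\varphi_m\,dB^{i_m}$, with $\varphi_m\in C_c^\infty(\R)$. By a diagonal argument, we may assume that $f[I]=0$ above some level $n_0$, and that the other coefficients are such polynomials. Constants may now depend on $f$.

Put $P_a=|I|^{-1/2}f^{ij}[I]$ and $F_a=g_a-\sigma^{-1}P_a$. There are polynomials $P_{a,m}$ such that $\E[P_a\Psi]=\sum_m\E[P_{a,m}\,\partial_m\Psi]$ for smooth functionals $\Psi$. Here $\partial_m$ is the derivative in the Cameron--Martin direction associated with $\xi_m$. The function $u\mapsto\E[\dot X_u\xi_m]$ is bounded uniformly in $\eta$, by its spectral representation. Also $\int\|D_ug_b\|_q\,du\lesssim\sigma^{-1}$ for all $b$ and $q$. Hence $\partial_mg_b$, and the derivative of $P_a$ along $U_b$, are $O(\sigma^{-1})$ in every $L^q$.

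It follows that $F$ has a Stein kernel whose entries differ from those of $T$ by $O(\sigma^{-2})$ in every $L^q$. The difference vanishes unless one of the two indices has level at most $n_0$. The associated lower triangular matrix $N$ therefore differs from $N^0$ in boundedly many columns, and $\|((N-N^0)Z)_a\|_q\lesssim\sigma^{-2}$ for every $a$.

Repeat the proof of Proposition \ref{main} for $F$. For large $q$, the additional error is at most a constant times
\[
\sum_n\sigma\,2^{-n(\frac12-\beta)}\,2^{n/q}\,\sigma^{-2}\lesssim\sigma^{-1}.
\]
Thus $\||G-f-\sigma W^\eta|_\beta\|_p\to0$, which proves the claim. \eop

{\bf Proof of Theorem B.}

{\em Lower bound.} By \eqref{chen},
\[
3\,|\sigma^{-1}\cA-\delta W|_0\ge\sigma^{-1}|X^1_{0,1/2}X^2_{1/2,1}|,
\]
and the right side has mean of order $\sigma^{-1}$. Moreover $|X-\hat B|_0\ge m_h(\hat B^1)-m_h(X^1)$. For $h\asymp\theta\eta$ with $\theta$ small, this has mean at least $c\eta^\alpha\sqrt\Lambda$ by \eqref{mh}.

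\smallskip
{\em Upper bound.} Let $\mathcal G$ be the dyadic grid of $[0,1]$ with mesh in $[\eta,2\eta)$. Let $(\psi_m)$ be an orthonormal basis of the span of the functions $\one_{[0,t]}e_i$, $t\in\mathcal G$, in $\cH^d$. Put $\zeta_m=\int\psi_m\cdot dX$. These are independent standard Gaussians, and they determine $X$ on $\mathcal G$ linearly.

The vector $F=(g,\zeta)$ has a Stein kernel with blocks $T_{ab}$, $\langle U_a,\psi_m\rangle$, $\langle\psi_m,Dg_a\rangle$ and ${\rm Id}$. We have to share $\langle U_a+Dg_a,\psi_m\rangle$ between the entries $N_{am}$ and $N_{ma}$.

Let $a=(i,j,I)$ have level $n$, and put $\ell=2^{-n}$. Each component of $w_a=\sigma\ell^{1/2}(U_a+Dg_a)$ is a sum of boundedly many functions $\pm\one_KY_{c,\cdot}$. Here $Y$ is a component of $X$, $K$ is $I$ or one of its halves, and $c\in K$. Let $h=\ell^{1+\alpha}$ and $Y^h_u=h^{-1}\int_u^{u+h}Y$. Split each of these functions as
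\[
\one_KY_{c,\cdot}=\one_K(Y^h-Y_c)+\one_K(Y-Y^h),
\]
and write $w_a=w_a^\flat+w_a^\sharp$ accordingly. Since $\|\dot Y^h_u\|_2\lesssim h^{\alpha-1}$, \eqref{form} and \eqref{k} give
\begin{equation}\label{split}
\E\langle w^\flat_a,w^\flat_a\rangle\lesssim\ell^{2+2\alpha}h^{2\alpha-2}+\ell^{4\alpha}\lesssim\ell^{2\alpha},\qquad\|w_a^\sharp(u)\|_2\lesssim h^\alpha\one_I(u).
\end{equation}
Apply Lemma \ref{transport} with
\[
N_{ab}=N^0_{ab},\qquad N_{am}=\frac{\langle w_a^\flat,\psi_m\rangle}{\sigma\ell^{1/2}},\qquad N_{ma}=\frac{\langle w_a^\sharp,\psi_m\rangle}{\sigma\ell^{1/2}},\qquad N_{mm'}=0 .
\]

Build $W$ from $(Z'_a)$ as in Proposition \ref{main}. The vector $(Z'_m)$ defines grid values $(\hat X_t)_{t\in\mathcal G}$ with the law of $(X_t)_{t\in\mathcal G}$. Using fresh randomness, draw $\hat B$ from the conditional law of $B$ given these values. Then $\hat B$ is an fBm independent of $W$, and $\hat B(\eta)=\hat X$ on $\mathcal G$.

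By Bessel's inequality and \eqref{split}, the entries $N_{am}$ add $O(\ell^\alpha)$ to the bound \eqref{row}. The proof of Proposition \ref{main} therefore gives $\||G-\sigma W|_0\|_p\lesssim1$. Since $\||R(X)|_0\|_p\lesssim1$, we obtain
\[
\big\||\sigma^{-1}\cA-\delta W|_0\big\|_p\lesssim\sigma^{-1}.
\]

Next, Lemma \ref{transport} bounds $\|\max_{\mathcal G}|X^k-\hat X^k|\|_p$ by $\sum_n\|\sup_t|\Xi_n(t)|\|_p$, where
\[
\Xi_n(t)=\sigma^{-1}\ell^{-1/2}\sum_{a\ \rm of\ level\ n}Z_a\,\langle w_a^\sharp,\one_{[0,t]}e_k\rangle .
\]
The bound $|v'(x)|\lesssim|x|^{2\alpha-1}$, the inequality $4\alpha-2\le-1$, and \eqref{k} give
\[
\sum_{I\ \rm of\ level\ n}\Big(\int_I|k_{[s,t]}|\Big)^2\lesssim\min\big((1+n)\ell^{4\alpha},\,(t-s)^{4\alpha}\big)\lesssim\ell^{4\alpha-\alpha^2}(t-s)^{\alpha^2/2}.
\]
With \eqref{split}, this yields
\[
\|\Xi_n(t)-\Xi_n(s)\|_2\lesssim\sigma^{-1}\ell^{3\alpha-\frac12+\frac{\alpha^2}2}(t-s)^{\alpha^2/4}.
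\]
The process $\Xi_n$ lies in the second chaos and vanishes at $0$. By Kolmogorov's criterion,
\[
\sum_{\ell\ge\eta}\big\|\sup_t|\Xi_n|\big\|_p\lesssim\sigma^{-1}\big(1+\eta^{3\alpha-\frac12}\big)\sum_\ell\ell^{\alpha^2/2}\lesssim\sigma^{-1}+\eta^\alpha .
\]
Finally, the oscillations of $X$ and $\hat B$ between grid points, and $|\hat B-\hat B(\eta)|_0$, are $O(\eta^\alpha\sqrt\Lambda)$ in $L^p$ by Lemma \ref{gauss}. \eop

{\bf Proof of Theorem D.}

Put $Y=X^i$ and $A_t=\cA^{ij}_{0,t}$. Choose a dyadic $h\asymp\eta^{\frac{1-4\alpha}{1-2\alpha}}$, so that $\sigma h^{1/2}\asymp h^\alpha$. We must show that the distance between $A$ and $\sigma W$ is of order $h^\alpha\sqrt\Lambda$. We have
\begin{equation}\label{origin}
A_t-A_s=\cA^{ij}_{s,t}+Y_sX^j_{s,t}.
\end{equation}
Fix $\beta\in(\alpha,2\alpha)$. Proposition \ref{main}, Lemma \ref{LV} and L\'evy's modulus of continuity give
\begin{equation}\label{osc}
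\Big\|\sup_{t-s\le h'}|\cA^{ij}_{s,t}|\Big\|_p\lesssim\sigma\sqrt{h'\log(1/h')}+h'^\beta,\qquad h'\le1/2 .
\end{equation}

{\em Upper bound.} Consider $F_I=\sigma^{-1}|I|^{-1/2}A[I]$ for $|I|>h$. Given $Y$, this vector is Gaussian, and its conditional covariance is a Stein kernel. That kernel is obtained from the $(i,j)$ block of $T$ by replacing each $y^i_K$ with $\one_KY$. For $I=[s,t]$ and $K=[s',t']$ with $|I|\le|K|$,
\[
\big|\langle\one_IY,\one_KY\rangle-\langle y^i_I,y^i_K\rangle\big|=\big|Y_s\langle\one_I,\one_KY\rangle+Y_{s'}\langle y^i_I,\one_K\rangle\big|\lesssim|Y|_0^2\,|I|^{2\alpha}\omega(I,K),
\]
by \eqref{rv} and \eqref{k}. So the lower triangular matrix is the $(i,j)$ block of $N^0$ plus a $Y$-measurable matrix $N^1$. The rows of $N^1$ at level $n$ have Euclidean norm at most $C\sigma^{-2}\ell^{2\alpha-1}|Y|_0^2$.

Given $Y$, the vector $N^1Z$ is Gaussian, so a maximum over level $n$ costs only a factor $\sqrt{1+n}$. Lemma \ref{transport} and the Schauder expansion then bound the $L^p$ norm of the maximal error on the grid of mesh $h$ by a constant times
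\[
\sigma^{-1}+\Lambda^4\eta^{2\alpha}+\sum_{\ell=2^{-n}>h}\sigma^{-1}\ell^{2\alpha-\frac12}\sqrt{1+n}\ \lesssim\ h^\alpha\sqrt\Lambda .
\]
Between grid points, $\sigma W$ and $A$ oscillate by $O(h^\alpha\sqrt\Lambda)$ in $L^p$. This follows from \eqref{origin}, \eqref{osc} and Lemma \ref{gauss}.

\smallskip
{\em Lower bound.} Take $h'=\theta h$ with $\theta$ a small dyadic constant. Since $\eta/h\to0$, \eqref{mh} and Lemma \ref{gauss} give $\E\,m_{h'}(X^j)\gtrsim\theta^\alpha h^\alpha\sqrt\Lambda$ for small $\eta$. By \eqref{origin}, \eqref{osc} and the independence of $Y$ and $X^j$,
\[
\E\,m_{h'}(A)-\E\,m_{h'}(\sigma W)\ge(c\theta^\alpha-C\theta^{1/2})\,h^\alpha\sqrt\Lambda-Ch^\beta .
\]
For any coupling, the left side is at most $2\,\E\sup_t|A_t-\sigma W_t|$. \eop

\section{Iterated integrals of higher order}

We first bound $S$ itself. The idea of passing from one level to the next by the Poincar\'e inequality is borrowed from \cite{LOTT,GK}. Write $\tau=t-s$ and $L=\log S$, with homogeneous components $L^k$. Put $\phi(\tau)=\lambda\tau(\eta+\tau)^{\alpha-1}$. This function is increasing. Since $\lambda\lesssim\eta^{\frac14-\alpha}$, it satisfies
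\[
\phi(\tau)\lesssim\min(\lambda\tau^\alpha,\tau^{1/4}).
\]

\begin{Lemma}\label{apriori}
We have $\E L_{s,t}=0$, and
\[
\|S^1_{s,t}\|_p\lesssim\phi(\tau),\qquad\|S^3_{s,t}\|_p\lesssim\tau^{1/2}\phi(\tau),\qquad\|S^k_{s,t}\|_p\lesssim\tau^{k/4}\quad(k\ge1).
\]
\end{Lemma}

{\bf Proof.} The reversed path $u\mapsto X_{s+t-u}$ has increments with the same law as those of $X$, and its signature is the inverse. So $L_{s,t}$ and $-L_{s,t}$ have the same law. The bound on $S^1$ is \eqref{rv}.

For $k=2,3,4$ we argue by induction, and it suffices to take $p=2$. The mean of $S^3$ vanishes by parity. The means of $S^2$ and $S^4$ are controlled by the lower levels, because $\E L=0$. For $u\in[s,t]$ we have $D^i_uS_{s,t}=\lambda\Psi(u)$, where $\Psi(u)=S_{s,u}\,e_i\,S_{u,t}$. For $u<w$,
\[
\Psi(w)-\Psi(u)=S_{s,u}\,(S_{u,w}e_i-e_iS_{u,w})\,S_{w,t},
\]
and the degree-zero part of $S_{u,w}$ cancels in the bracket. We insert this in \eqref{form} and use three consequences of \eqref{rv}:
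\[
\lambda^2\int_0^1|r|\,\phi^2\lesssim1,\qquad\lambda^2\int_0^\tau x|r(x)|\,dx\lesssim\phi(\tau)^2,\qquad\lambda^2\int_s^t|k_{[s,t]}|\lesssim\phi(\tau)^2 .
\]
The first holds because $\int_0^1(\eta+x)^{4\alpha-2}dx\lesssim\sigma^2=\lambda^{-4}$. Write $\phi=\phi(\tau)$. The Poincar\'e and H\"older inequalities give
\begin{align*}
\Var S^2&\lesssim\tau+\phi^4,\\
\Var S^3&\lesssim\tau\phi^2+\tau\phi^2+\tau\phi^2,\\
\Var S^4&\lesssim\tau^2+\tau\phi^4+\tau\phi^4+\tau\phi^4 .
\end{align*}
In each line the terms come from $S^1_{u,w},\dots,S^{k-1}_{u,w}$, in this order, and then from the last term of \eqref{form}. This proves the bounds for $k\le4$.

For $k\ge5$, Chen's relation and induction show that $S^k_{s,t}-S^k_{s,u}-S^k_{u,t}$ is $O(\tau^{k/4})$ in $L^p$. For fixed $\eta$, the sum of $S^k$ over the intervals of a fine partition tends to $0$. Bisect $[s,t]$ repeatedly and sum the geometric series, which converges since $k/4>1$. \eop

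\begin{Lemma}\label{orth}
If $[s,t]$ is divided into intervals $K$ of equal length $\ell$, then $\|\sum_KL^4_K\|_p\lesssim(\tau\ell)^{1/2}$.
\end{Lemma}

{\bf Proof.} The sum is centered, so each coordinate has second moment at most $\sum_{K,K'}\E\langle DL_K^4,DL^4_{K'}\rangle$, where $L^4$ now denotes that coordinate. Equal or adjacent intervals contribute $O(\ell^2)$ each, since $\E\|DL^4_K\|^2\le4\Var L^4_K$.

The function $u\mapsto D_uL^4_K$ is supported in $K$. By the formula for $DS$ and Lemma \ref{apriori}, $\|D_uL^4_K\|_2\lesssim\lambda\ell^{3/4}$. For fixed $K$, the remaining intervals $K'$ therefore contribute at most a constant times
\[
\lambda^2\ell^{7/2}\sum_{m\ge1}(\eta+m\ell)^{2\alpha-2}\lesssim\lambda^2\ell^{5/2}(\eta+\ell)^{2\alpha-1}\lesssim\ell^2 .
\]
There are $\tau/\ell$ intervals $K$. Hypercontractivity extends the bound to all $p$. \eop

{\bf Proof of Theorem E.}

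Put $\mu=\lambda\tau^{\gamma-1/4}$. Then \eqref{E} says that $\|S^k_{s,t}-\bW^k_{s,t}\|_p\lesssim\mu\tau^{k/4}$. By Brownian scaling $\|\bW^k_{s,t}\|_p\lesssim\tau^{k/4}$, so by Lemma \ref{apriori} we may assume that $\mu<1$. The odd levels of $\bW$ vanish, and Lemma \ref{apriori} settles $k=1$ and $k=3$.

For $k=2$, both $S^2$ and $L^2$ equal $\lambda^2\sum_{i<j}\cA^{ij}[e_i,e_j]$ up to terms quadratic in $S^1$. Proposition \ref{main} and Lemma \ref{LV} give, on every interval,
\begin{equation}\label{two}
\|S^2_{s,t}-\bW^2_{s,t}\|_p+\|L^2_{s,t}-\bW^2_{s,t}\|_p\lesssim\lambda^2\tau^{2\gamma}=\mu^2\tau^{1/2}.
\end{equation}

For $k=4$, let $\Theta$ be the degree-four part of $L-\log\bW$. Every product of total degree four of $L^1,L^2,L^3$ that contains a factor $L^1$ is $O(\phi(\tau)^2\tau^{1/2})$ in $L^p$, by Lemma \ref{apriori}. Together with \eqref{two}, this shows that $\|S^4_{s,t}-\bW^4_{s,t}-\Theta_{s,t}\|_p\lesssim\mu^2\tau$.

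In degree four, the only correction term in the Baker--Campbell--Hausdorff formula that has no factor $L^1$ is $\frac12[L^2_{s,u},L^2_{u,t}]$. The same estimates therefore give, on every interval,
\[
\|\Theta_{s,t}-\Theta_{s,u}-\Theta_{u,t}\|_p\lesssim\lambda^2\tau^{\frac12+2\gamma}.
\]
Bisect $[s,t]$ until the pieces $K$ have length $\ell\asymp\mu^2\tau$. The degree-four parts of $\log\bW_K$ are independent and centered. With Lemma \ref{orth}, this gives $\|\sum_K\Theta_K\|_p\lesssim(\tau\ell)^{1/2}$. Since $2\gamma<1/2$, we obtain
\[
\|\Theta_{s,t}\|_p\lesssim(\tau\ell)^{1/2}+\lambda^2\tau\,\ell^{2\gamma-\frac12}\lesssim\mu\tau+\mu^{1+4\gamma}\tau\lesssim\mu\tau .
\]

For $k\ge5$, Chen's relation and induction bound the additivity defect of $S^k-\bW^k$ by $C\lambda\tau^{\gamma+(k-1)/4}$. The exponent exceeds $1$, and sums of $S^k-\bW^k$ over fine partitions tend to $0$. Bisection proves \eqref{E}.

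\smallskip
We turn to the equations. Fix $0<\gamma'<\gamma$ and let $M=\lfloor1/\gamma'\rfloor\ge4$. In every $L^p$, both $S^k$ and $\bW^k$ are $O(\tau^{k\gamma})$, and their difference is $O(\lambda\tau^{k\gamma})$. Kolmogorov's criterion for rough paths \cite[Appendix A.3]{FV} turns these bounds into
\[
\Big\|\max_{k\le M}\big(|S^k|_{k\gamma'}+|\bW^k|_{k\gamma'}\big)\Big\|_p\lesssim1,\qquad\Big\|\max_{k\le M}|S^k-\bW^k|_{k\gamma'}\Big\|_p\lesssim\lambda .
\]
For $C_b^\infty$ vector fields, the solution of a rough differential equation is a Lipschitz function of the driver for this distance, on bounded sets of weakly geometric rough paths \cite[Theorem 10.26]{FV}. The solution driven by $S$ is $x^\eta$.

The solution driven by $\bW$ is the limit of its step-$M$ Euler scheme \cite[Section 10.3]{FV}. That scheme is the Stratonovich--Taylor scheme for the equation defining $x$, with iterated integrals of $W^\eta$ up to order $\lfloor M/2\rfloor\ge2$. So its limit is $x$, and tightness follows. \eop

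\section{Appendix}

\begin{Lemma}\label{kernel}
The bounds \eqref{rv} hold, and $r(x)\to r_0(x)=\alpha(2\alpha-1)|x|^{2\alpha-2}$ uniformly away from $0$. For $\eta/2\le\ell\le1$,
\begin{equation}\label{sigma}
-\frac12\int_{-\ell}^\ell r\,v=\sigma^2+O\big((1+\log(1/\ell))\,\ell^{4\alpha-1}\big).
\end{equation}
\end{Lemma}

{\bf Proof.} Let $r_1,v_1$ be the functions $r,v$ for $\eta=1$, so that $r(x)=\eta^{2\alpha-2}r_1(x/\eta)$. The function $r_1$ is bounded, being the Fourier transform of $c_\alpha|\xi|^{1-2\alpha}|\chi|^2$. Away from $0$, $r_1-r_0$ is the Fourier transform of $c_\alpha|\xi|^{1-2\alpha}(|\chi|^2-1)$. The latter function is $C^1$ and has an integrable second derivative. Hence $r_1(x)=r_0(x)+O(x^{-2})$.

In particular $r_1$ is integrable. Its integral is $0$, since the spectral density vanishes at $0$. Thus, for $x\ge1$,
\[
v_1'(x)=-2\int_x^\infty r_1=2\alpha x^{2\alpha-1}+O(x^{-1}).
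\]
Scaling gives \eqref{rv} and the convergence of $r$. An integration by parts gives
\[
-\frac12\int_{-\ell}^\ell rv=\frac14\int_{-\ell}^\ell(v')^2-\frac12v(\ell)v'(\ell),
\]
and the last term is $O(\ell^{4\alpha-1})$. If $\alpha<1/4$, Plancherel's theorem shows that $\frac14\int_\R(v')^2=\sigma^2$, and the tail beyond $\ell$ is $O(\ell^{4\alpha-1})$. If $\alpha=1/4$, the expansion of $v_1'$ gives $\frac14\int_{-\ell}^\ell(v')^2=\frac18\log(\ell/\eta)+O(1)$. \eop

\begin{Lemma}\label{gauss}
For $\gamma<\alpha$ and $h\le1/2$, the following hold in $L^p$:
\begin{gather*}
|B|_\gamma+|X|_\gamma\lesssim1,\qquad|X-B|_\gamma\to0,\qquad|X-B|_0\lesssim\eta^\alpha\sqrt\Lambda,\\
\sup_{t-s\le h}\big(|B_{s,t}|+|X_{s,t}|\big)\lesssim h^\alpha\sqrt{\log(1/h)} .
\end{gather*}
Moreover \eqref{mh} holds, and $\E\min_{[1/2,1]}|X^i|\to\E\min_{[1/2,1]}|B^i|>0$.
\end{Lemma}

{\bf Proof.} We have $|1-\chi(\xi)|\lesssim\min(|\xi|,1)$. The spectral representation therefore gives $\|(X-B)_{s,t}\|_2\lesssim\min(\eta,t-s)^\alpha$. The displayed bounds follow from Kolmogorov's criterion, Dudley's entropy bound and Gaussian concentration.

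The second bound in \eqref{mh} is the usual estimate for a maximum of Gaussian variables. The first is Sudakov's inequality: disjoint increments of $B^j$ of length $h$ are negatively correlated, so their $L^2$ distances are at least $h^\alpha$. Finally, fBm has full support among continuous paths starting from $0$, so it stays away from $0$ on $[\frac12,1]$ with positive probability. \eop

The last lemma is the second-level case of the construction of \cite{LV}. We set $R^{ij}(x)=R(x^i,x^j)$.

\begin{Lemma}\label{LV}
For real H\"older paths $x,y$, there is a unique continuous $R=R(x,y)$ such that
\[
R_{s,t}=R_{s,u}+R_{u,t}+x_{s,u}y_{u,t},\qquad R[I]=0\ \hbox{for all $I$, including $*$}.
\]
It is bilinear. If $\gamma,\gamma'\ge0$ and $0<\gamma+\gamma'<1$, then $|R|_{\gamma+\gamma'}\lesssim|x|_\gamma|y|_{\gamma'}$.
\end{Lemma}

{\bf Proof.} The conditions force $R_{0,1}=0$ and $R_{I^\pm}=\frac12(R_I-x_{I^-}y_{I^+})$. Since $\gamma+\gamma'<1$, induction gives the bound on dyadic intervals.

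An interval $[s,t]$ with dyadic endpoints is a union of consecutive dyadic intervals $I_m=[s_m,t_m]$, with at most two of each length. The multiplicative property defines
\[
R_{s,t}=\sum_mR_{I_m}+\sum_mx_{I_m}\,y_{t_m,t}=\sum_mR_{I_m}+\sum_mx_{s,s_m}\,y_{I_m}.
\]
Use the first expression if $\gamma>0$, and the second if $\gamma'>0$. The sums are geometric, which gives the bound. Then $R$ extends to all times by continuity. \eop

{\small
\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e. {\it Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser (2008).
\bibitem{BC} S. Bourguin, S. Campese. {\it Banach-valued carr\'e du champ operators and functional Gaussian approximation}, arXiv:2512.08919.
\bibitem{C} S. Chatterjee. {\it A new approach to strong embeddings}, Probab. Theory Relat. Fields 152 (2012).
\bibitem{CF} I. Chevyrev, E. Ferrucci. {\it Locality of rough path lifts}, arXiv:2606.21049.
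\bibitem{CQ} L. Coutin, Z. Qian. {\it Stochastic analysis, rough path analysis and fractional Brownian motions}, Probab. Theory Relat. Fields 122 (2002).
\bibitem{FV} P. Friz, N. Victoir. {\it Multidimensional stochastic processes as rough paths}, Cambridge University Press (2010).
\bibitem{GK} P. Gassiat, T. Klose. {\it Gaussian rough paths lifts via complementary Young regularity}, Electron. Commun. Probab. 29 (2024).
\bibitem{H} M. Hairer. {\it Renormalisation in the presence of variance blowup}, arXiv:2401.10868.
\bibitem{KMT} J. Koml\'os, P. Major, G. Tusn\'ady. {\it An approximation of partial sums of independent RV's and the sample DF. I}, Z. Wahrsch. Verw. Gebiete 32 (1975).
\bibitem{LNP} M. Ledoux, I. Nourdin, G. Peccati. {\it Stein's method, logarithmic Sobolev and transport inequalities}, Geom. Funct. Anal. 25 (2015).
\bibitem{LOTT} P. Linares, F. Otto, M. Tempelmayr, P. Tsatsoulis. {\it A diagram-free approach to the stochastic estimates in regularity structures}, Invent. Math. 237 (2024).
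\bibitem{LV} T. Lyons, N. Victoir. {\it An extension theorem to rough paths}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007).
\bibitem{N} I. Nourdin. {\it A change of variable formula for the 2D fractional Brownian motion of Hurst index bigger or equal to 1/4}, J. Funct. Anal. 256 (2009).
\bibitem{NP} I. Nourdin, G. Peccati. {\it Normal approximations with Malliavin calculus}, Cambridge University Press (2012).
\bibitem{NT} D. Nualart, S. Tindel. {\it A construction of the rough path above fractional Brownian motion using Volterra's representation}, Ann. Probab. 39 (2011).
\bibitem{OV} F. Otto, C. Villani. {\it Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. 173 (2000).
\bibitem{U} J. Unterberger. {\it A central limit theorem for the rescaled L\'evy area of two-dimensional fractional Brownian motion with Hurst index $H<1/4$}, arXiv:0808.3458.
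\bibitem{U2} J. Unterberger. {\it A L\'evy area by Fourier normal ordering for multidimensional fractional Brownian motion with small Hurst index}, arXiv:0906.1416.
\bibitem{Xu} X. Xu. {\it Stationary causal enhancements of fractional Brownian motion at small Hurst indices}, arXiv:2611.24951.
\end{thebibliography}}

\end{document}
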